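# Finite Unitary Decomposition of Resonant Scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scatterer with $d$ degrees of freedom is cut along a grid of surfaces of section, but only in the open channels of each section and in a thin band of closed ones. We prove that this resolves the $S$-matrix exactly into two finite unitary scatterers. One is an explicit junction that carries all the threshold singularities. The other has $O(\hbar^{1-d})$ channels, and its delay times can be kept below any prescribed bound, uniformly as $\hbar\to0$. The potential need only be continuously differentiable and the energy noncritical, so the trapped motion may be regular, chaotic or mixed. The zeros of a finite spectral determinant are exactly the resonances in a strip whose depth is any given multiple of $\hbar$. The same determinant yields the Wigner time delay, up to explicit threshold terms and a bounded background. The order of the number of channels is optimal.

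## I. Introduction

A surface of section trades a complicated flow for the iteration of a simple map. Bogomolny [1] showed that the same is possible in semiclassical mechanics. The map is then an approximately unitary matrix, whose dimension is the number of Planck cells in the section. Exact versions were obtained by Smilansky and coworkers [2] and by Prosen [3], who attached waveguides to the two sides of the section.

Vallejos and Ozorio de Almeida [4] carried this construction over to open systems. They expressed the $S$-matrix through those of two auxiliary scatterers, recovering the resummation of Georgeot and Prange [5] in the semiclassical limit. They also proposed that repeated sectioning always leads to nonresonant components. On that assumption they argued, and checked in an example, that the peaks of the Wigner time delay follow the spectral determinant of the section map.

The assumption is delicate. Even a straight tube of length $l$, closed at one end, reflects a mode of longitudinal momentum $p_n$ with amplitude $-\exp(2ip_nl/\hbar)$. Its delay diverges at every threshold, and the thresholds become dense as $\hbar\to0$. The cause is the family of orbits bouncing across the tube, which no transverse section intercepts. The auxiliary thresholds also give the determinant spurious zeros [6]. Finally, the exact matrices are infinite and nonunitary, while truncating them commits an error that resonances can amplify.

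Other work addresses parts of this problem. Prosen [7] made the exact map unitary, in infinite dimension. Gnutzmann and Smilansky [8] eliminated the evanescent modes of graphs with finitely many modes per edge, obtaining reduced unitary maps. Mao, Patel and Michielssen [9] composed time delay matrices in the presence of evanescent modes. These constructions do not bound the delays of the components uniformly in $\hbar$.

The closest rigorous result is due to Nonnenmacher, Sjöstrand and Zworski [10]. They identify the resonances of a smooth Euclidean scatterer with the zeros of a determinant of size $O(\hbar^{1-d})$. They require a Poincaré section whose boundary misses the trapped set, which exists when that set is hyperbolic and topologically one dimensional. Their reduction controls the resolvent, but it is not a unitary decomposition of $S$.

Here we obtain a decomposition that is at once exact, finite, unitary and provably nonresonant, with no condition on the classical motion except the absence of equilibria on the energy shell. Three changes to the scheme of [4] make this possible. The sections run in all coordinate directions. The strongly evanescent modes are never cut. The remaining modes are normalized with a momentum that is not allowed to vanish. The last device is the impedance condition of domain decomposition methods [11], for which bounds in infinite dimension are known under nontrapping hypotheses [12].

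Section II fixes the setting. In Sec. III we construct the decomposition and reduce its properties to a single inequality. The time delay is treated in Sec. IV, while Sec. V deals with approximations and with the minimal number of channels. The inequality, which is the main new step, is proved in Secs. VI and VII.

## II. Multichannel scattering

Write $q=(x,y)\in\mathbb R\times\mathbb R^{d-1}$, with $d\ge2$, and choose units in which

$$H=-\hbar^2\Delta+V(q).$$

The potential is real, bounded, of class $C^1$ and independent of $\hbar$. We fix an energy $E_0$ and assume, for some $L,g>0$, that

1. $V(x,y)=V_\pm(y)$ for $\pm x\ge L$;
2. $V\ge E_0+g$ whenever some $|y_j|\ge L$;
3. $\nabla V\neq0$ wherever $V=E_0$.

The interaction region is the box $B=[-L,L]^d$. Each well of $V_\pm$ is a lead, so there may be any number of leads on either side. Bound systems are included by taking $V_\pm\ge E_0+g$.

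Below $E_0+g$, the transverse Hamiltonians $H_\pm=-\hbar^2\Delta_y+V_\pm$ have discrete eigenvalues $\epsilon_n$, the thresholds. In a lead, the component of a solution of $H\Psi=E\Psi$ along the $n$-th transverse state is

$$p_n^{-1/2}\left[c_n^-e^{-ip_n(|x|-L)/\hbar}+c_n^+e^{ip_n(|x|-L)/\hbar}\right],\qquad p_n=\sqrt{E-\epsilon_n}.\tag{1}$$

There are $\Lambda$ open channels, with $p_n>0$. Apart from the waves in these channels, $\Psi$ must be square integrable. The $\Lambda\times\Lambda$ scattering matrix is defined by $c^+=Sc^-$.

For complex energies $z$ we continue $p_n$ from the upper half plane, with a cut running vertically down from $\epsilon_n$. Thus $-\pi/4<\arg p_n<3\pi/4$. A point $z$ off the cuts is a *resonance* if there is a nonzero outgoing solution, that is, one with $c^-=0$. Bound states count as resonances.

## III. Decomposition

Let $\kappa$ be a small momentum, with $4\kappa^2<g$, and let $\ell$ be a length with $L/\ell$ an integer. Neither will depend on $\hbar$. We work in the window $I=[E_0-\kappa^2,E_0+\kappa^2]$.

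The sections $\Sigma$ are the hyperplanes on which one coordinate equals a multiple of $\ell$ lying in $[-L,L]$. They divide space into finitely many cells, those in $B$ being cubes. The two sections $x=\pm L$ will be called the entrances.

Each section has a Hamiltonian $H_\Sigma=-\hbar^2\Delta_\Sigma+V_\Sigma$, where $V_\Sigma$ is the restriction of $V$. On the sections parallel to the leads, we redefine $V_\Sigma=E_0+g$ for $|x|>L+1$. The *retained channels* of $\Sigma$ are the eigenstates of $H_\Sigma$ with eigenvalues $\epsilon_n\le E_0+4\kappa^2$, and $P$ denotes the projector onto them.

Let $N$ be the total number of retained channels, counted once for each side of each section. By Weyl's law [13], the number of eigenvalues below a fixed level under the essential spectrum is, in $f$ freedoms, $(2\pi\hbar)^{-f}$ times the enclosed phase space volume, up to $o(\hbar^{-f})$. Hence $N=O(\hbar^{1-d})$.

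Next we plug the leads. Take $\theta\in C_c^\infty(\mathbb R)$ with $0\le\theta\le1$, equal to one between $\inf V$ and $E_0+2\kappa^2$ and zero above $E_0+3\kappa^2$. Define

$$H_c=H+M,\qquad M=\begin{cases}(E_0+3\kappa^2-H_\pm)\,\theta(H_\pm),&\pm x>L,\\ 0,&|x|<L.\end{cases}\tag{2}$$

Then $H_\pm+M\ge E_0+2\kappa^2$. The plug acts only on retained channels and will drop out of the final formulae.

A *sectioned state* is a function $u$, of Sobolev class $H^2$ in every cell, such that the jumps of $u$ and of its normal derivative across each section lie in the range of $P$. All other modes therefore pass through the sections uninterrupted. We call this space $\mathcal D$, and derivatives are always taken cell by cell.

On each side of a section, let $\nu$ be the normal pointing out of the adjacent cells. The retained components of $u$ define incoming amplitudes $a_n$ and outgoing amplitudes $b_n$ through

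$$u_n=\eta_n^{-1/2}(a_n+b_n),\qquad(\hbar\partial_\nu u)_n=i\eta_n^{1/2}(b_n-a_n),\qquad \eta_n=\sqrt{\max(E_0-\epsilon_n,\kappa^2)}.\tag{3}$$

At the energy $E_0$ this is the usual flux normalization, except in the slow and closed channels. We collect the amplitudes in vectors $a,b\in\mathbb C^N$.

In Green's formula, the contributions of the unretained modes cancel between the two sides of each section. What remains is

$$\langle v,H_cu\rangle-\langle H_cv,u\rangle=2i\hbar\left[a(v)^\dagger a(u)-b(v)^\dagger b(u)\right].\tag{4}$$

Everything now rests on the following statement, proved in Secs. VI and VII.

*There are constants $C_0\ge1$ and $\kappa_0>0$, depending only on the data of Sec. II, with this property. For each $\kappa\le\kappa_0$ one can choose $\ell$ and $\hbar_0$ so that*

$$\|u\|^2\le C_0\kappa\left(|a|^2+|b|^2\right)+C_0\kappa^2\hbar^{-2}\|(H_c-E)u\|^2\tag{5}$$

*for all $u\in\mathcal D$, $E\in I$ and $\hbar\le\hbar_0$.*

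Given a time $T>0$, take $\kappa\le\min(\kappa_0,T/8C_0)$ and set

$$\Omega=\{z:\ \operatorname{Re}z\in I,\ |\operatorname{Im}z|\le\hbar/T\}.$$

Suppose that $u\in\mathcal D$ solves $H_cu=zu$ with $z\in\Omega$. By (4),

$$|a|^2-|b|^2=\hbar^{-1}\operatorname{Im}z\,\|u\|^2.$$

Inserting this into (5), with $E=\operatorname{Re}z$, gives $\|u\|^2\le\frac T4|a|^2+(\frac18+\frac1{64})\|u\|^2$. Therefore

$$\|u\|^2\le\tfrac12T|a|^2,\qquad \tfrac12|a|^2\le|b|^2\le\tfrac32|a|^2.\tag{6}$$

It follows that the map $u\mapsto((H_c-z)u,a)$, from $\mathcal D$ to $L^2\oplus\mathbb C^N$, is injective.

This map is also Fredholm of index zero. Indeed, adding a large multiple of the indicator function of $B$ is a relatively compact perturbation that makes $H_c\ge E_0+2\kappa^2$. So $H_c-z:H^2(\mathbb R^d)\to L^2$ has index zero. Passing to $\mathcal D$ adds $N$ dimensions to the domain, one for each jump, and recording $a$ adds $N$ dimensions to the target.

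The map is thus invertible, and its inverse is holomorphic in $z$. Each $a$ determines a unique solution, and

$$b=U(z)\,a$$

defines a holomorphic $N\times N$ matrix, unitary for real $z$.

Now apply (4) to the solutions with the same $a$ at two real energies, and let the energies coalesce. We obtain Smith's relation [14] between delay and dwell time,

$$a^\dagger Qa=\tfrac12\|u\|^2,\qquad Q=-i\hbar\,U^\dagger\frac{dU}{dE}.\tag{7}$$

Together with (6), this shows that $0<Q\le T$.

It remains to reconnect the sections. There are three cases.

- On a section other than an entrance, both jumps vanish exactly when $a$ on each side equals $b$ on the other.
- On the outer side of an entrance we impose $a_n=-b_n$, which is a Dirichlet condition.
- On the inner side of an entrance we match (3) to the lead wave (1).

The last matching is equivalent to

$$a_n=r_nb_n+t_nc_n^-,\qquad c_n^+=t_nb_n-r_nc_n^-,$$

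$$r_n=\frac{\eta_n-p_n}{\eta_n+p_n},\qquad t_n=\frac{2\sqrt{\eta_np_n}}{\eta_n+p_n},\tag{8}$$

where $c_n^-=0$ for closed channels. The denominators do not vanish on our branch of $p_n$. The three rules combine into

$$\begin{pmatrix}c^+\\a\end{pmatrix}=\mathcal J\begin{pmatrix}c^-\\b\end{pmatrix},\qquad \mathcal J=\begin{pmatrix}-r&t^{\mathsf T}\\t&G\end{pmatrix}.\tag{9}$$

Here $r$ is the diagonal matrix of the $r_n$ of the open channels, and the $N\times\Lambda$ matrix $t$ holds their $t_n$. The $N\times N$ matrix $G$ consists of the exchanges, the entries $-1$ and all the $r_n$. At real energies the junction $\mathcal J$ is unitary, because $r_n^2+t_n^2=1$ for open channels and $|r_n|=1$ for closed ones.

These rules reproduce the original problem. Suppose that $H_cu=zu$ and that they hold. Then $u$ has jumps only at the entrances. In $|x|>L$, each retained component solves an ordinary differential equation at an energy below its plugged threshold. It is square integrable and vanishes at the entrance, so it vanishes identically. The plug therefore annihilates $u$. Adding the waves (1) in the retained lead channels removes the remaining jumps and gives a solution of $H\Psi=z\Psi$. Conversely, deleting these waves from $\Psi$ returns $u$.

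The correspondence is one to one, and the amplitudes obey $b=Ua=UGb+Utc^-$. Solving for $b$, we arrive at the main result.

**Theorem.** *Let $V$ and $E_0$ be as in Sec. II, and let $T>0$. There are $\kappa,\ell,\hbar_0>0$ such that the following holds for all $\hbar\le\hbar_0$.*

*(a) The matrix $U$ has dimension $N=O(\hbar^{1-d})$ and is holomorphic on $\Omega$, where $\|U^{\pm1}\|\le\sqrt2$. On $I$ it is unitary, and all its proper delay times, the eigenvalues of $Q$, lie in $(0,T]$.*

*(b) The resonances in $\Omega$ are exactly the zeros of the spectral determinant*

$$D(z)=\det\left[1-U(z)G(z)\right].\tag{10}$$

*The kernel of $1-UG$ has the same dimension as the space of outgoing solutions.*

*(c) At every $E\in I$ that is neither a lead threshold nor a zero of $D$,*

$$S=-r+t^{\mathsf T}\left[1-UG\right]^{-1}U\,t.\tag{11}$$

Equation (11) has the form found in [4] for a scatterer closed on one side of the section. Both components are now finite and unitary, and there is no remainder. The only branch points are the true thresholds, which appear explicitly in (8).

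## IV. Resonance structure: time delay

When $\Lambda\geq 1$, the Wigner time delay and the section time delay of [4] are

$$\tau=-\frac{i\hbar}{\Lambda}\frac{d}{dE}\log\det S,\qquad \tau_0=i\hbar\frac{d}{dE}\log D.$$

Since the components are finite and unitary, we can relate them by algebra familiar from open quantum graphs [15].

Let $E$ be as in (c), and evaluate the determinant of $\mathcal J-(0\oplus U^\dagger)$ in two ways. The Schur complement of its lower block is $S$, which gives

$$\det(G-U^\dagger)\det S=(-1)^N\frac{D\,\det S}{\det U}.$$

Factoring out $\mathcal J$ gives instead $\det\mathcal J\,\det(1-G^\dagger U^\dagger)=\overline D\det\mathcal J$. Up to a sign, $\det\mathcal J$ is the product of the $r_n$ over the closed retained lead channels. Hence

$$\det S=\pm\,\frac{\overline D}{D}\,\det U\prod_{\rm closed}r_n.\tag{12}$$

For a closed channel, $\arg r_n=-2\arctan(|p_n|/\eta_n)$. Differentiating (12), we obtain

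$$\Lambda\tau=2\operatorname{Re}\tau_0+\sum_{\rm closed}\frac{\hbar\,\eta_n}{|p_n|\,(\eta_n^2+|p_n|^2)}+\operatorname{Tr}Q,\qquad 0<\operatorname{Tr}Q\le NT.\tag{13}$$

This replaces the approximation $\tau\approx\tau_0$ of [4] and fixes its normalization. The sum depends on the leads alone.

If some lead is classically open throughout $I$, Weyl's law gives $N/\Lambda=O(1)$. The background $\Lambda^{-1}\operatorname{Tr}Q$ is then bounded uniformly in $E$ and $\hbar$. Apart from the explicit threshold terms, every peak of $\tau$ that grows as $\hbar\to0$ is thus given by the determinant to within a bounded error. This holds however narrow the resonances are, and whether or not they overlap.

The background in turn determines the mean delay. Since $UG$ is a contraction, the eigenvalues of $1-UG$ lie in the closed right half plane. Over any interval $I'\subset I$ free of zeros of $D$, the phase of $D$ therefore changes by at most $\pi N$. Each threshold term integrates to at most $\pi\hbar$, so that

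$$\left|\int_{I'}\left(\Lambda\tau-\operatorname{Tr}Q\right)dE\right|\le3\pi\hbar N.\tag{14}$$

## V. Semiclassical approximations

Put $R_0=UG$, $D_0=1$ and $D_m=-m^{-1}\sum_{j=1}^mD_{m-j}\operatorname{Tr}R_0^j$. The determinant and the adjugate of $1-\lambda R_0$ are polynomials in $\lambda$ of degree at most $N$ and $N-1$. Consequently

$$D=\sum_{m=0}^ND_m,\qquad (1-R_0)^{-1}=\frac1D\sum_{m=0}^{N-1}\sum_{j=0}^mD_jR_0^{m-j}.$$

The termination of the Fredholm series, which is semiclassical in [4,5], is here exact.

Approximations to $U$ suffer no resonant amplification. Let $v\in\mathcal D$ be a trial state with residual $F=(H_c-E)v$, where $E\in I$. Subtract the exact solution with the same incoming amplitudes and call the difference $u$. Then $a(u)=0$, so (4) gives $\hbar|b(u)|^2\le\|u\|\|F\|$. Inserting this into (5) yields $\|u\|\le T\|F\|/\hbar$, whence

$$|b(v)-Ua(v)|\le\sqrt T\,\hbar^{-1}\|F\|.\tag{15}$$

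A residual $o(\hbar)$ thus suffices to determine the action of $U$, even where $S$ varies on exponentially fine scales.

The order of $N$ cannot be reduced by any other construction. Consider a bound system with $V<E_0$ somewhere. Let $W(E)$ be any unitary matrix of dimension $N'$, analytic on $I$, with $0<-i\hbar W^\dagger dW/dE\le T$. Suppose that $1-W$ is singular at each eigenvalue of $H$ in $I$, with a kernel at least as large as the eigenspace. Our $UG$ is such a matrix, since $G$ is constant for a bound system.

The eigenphases of $W$ increase at a rate of at most $T/\hbar$. Each passes through a multiple of $2\pi$ at most $1+T|I|/2\pi\hbar$ times. Comparison with Weyl's law gives

$$N'\ge\left[\frac{\operatorname{vol}\{(q,p):p^2+V(q)\in I\}}{T\,|I|}-o(1)\right](2\pi\hbar)^{1-d}.\tag{16}$$

## VI. Discontinuities

We turn to the proof of (5). The amplitudes record only the retained part of $u$ on the sections. We first show that they control the whole of $u$ and its gradient there, although the sections cross and $u$ jumps across each of them.

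Fix $u\in\mathcal D$ and $E\in I$, and write

$$F=(H_c-E)u,\qquad A^2=|a|^2+|b|^2,\qquad R^2=\|u\|^2+A^2+\hbar^{-2}\|F\|^2.$$

For a momentum $k\ge2\kappa$, a *cutoff of scale $k$* is a function $\chi\in C_c^\infty(\mathbb R^d)$, independent of $\hbar$, with $0\le\chi\le1$ and supported in

$$\{\,|V-E_0|<k^2,\ |x|<L+1\,\}.$$

Constants $C$ depend only on the data of Sec. II. Constants $c$ may also depend on the ratio $k/\kappa$, but *not on $\ell$*. The symbols $O$ and $o$ refer to $\hbar\to0$ with $\kappa$, $\ell$ and the cutoffs fixed, uniformly in $E$ and $u$. Throughout, $\hbar$ is small in terms of these fixed quantities.

Define

$$\Gamma_k(v)^2=\sum_{\rm sides}\int_\Sigma\left(k^2|v|^2+|\hbar\nabla v|^2\right),$$

where the sum covers both sides of all sections. We shall prove that, for every cutoff of scale $k$,

$$\Gamma_k(\chi u)^2\le c\,kA^2+O(\hbar)R^2.\tag{17}$$

### Action of a cutoff on the channels

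We use an elementary gap estimate of the type in [16]. Let $X_1\ge\lambda+\delta$ and $X_2\le\lambda$ be self-adjoint, with $X_2$ finite dimensional and $\delta>0$. Then

$$Z=\int_0^\infty e^{-sX_1}(X_1Z-ZX_2)e^{sX_2}\,ds,\qquad\text{so}\quad\|Z\|\le\delta^{-1}\|X_1Z-ZX_2\|.\tag{18}$$

On a section, let $\hat H$ be obtained from $H_\Sigma$ by replacing the potential with $E_0$ outside the support of $\chi$. Then $\hat H\ge E_0-k^2$ and $\hat H\chi=H_\Sigma\chi$. Since $\hbar\nabla_\Sigma P=O(1)$, we have

$$\hat H\chi P-\chi PH_\Sigma=[H_\Sigma,\chi]P=O(\hbar).\tag{19}$$

We apply (18) and (19) three times.

First, let $P'$ project onto $H_\Sigma\le E_0+3\kappa^2$. This range is separated from that of $1-P$ by a gap $\kappa^2$, so

$$P'\chi(1-P)=O(\hbar).\tag{20}$$

Second, $\chi$ has norm $O(\hbar)$ on the span of the channels with $\epsilon_n\le E_0-2k^2$, since these lie a distance $k^2$ below the spectrum of $\hat H$. The other channels have $\eta_n\le\sqrt2\,k$, and every channel has $\eta_n\ge\kappa$. By (3),

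$$\sum_{\rm sides}\left(k^2\|\chi Pu\|_\Sigma^2+\|\chi P\hbar\partial_\nu u\|_\Sigma^2\right)\le c\,kA^2.\tag{21}$$

Third, let $\Pi$ project onto $\hat H>E_0+2k^2$. The retained energies are at most $E_0+k^2$, so $\Pi\chi P=O(\hbar)$. Then (19) also gives $\hat H\Pi\chi P=O(\hbar)$. On the range of $1-\Pi$ we have $|\hat H-E_0|\le2k^2$. Hence, for $\psi=P\psi$,

$$\|(\hat H-E_0)\chi\psi\|\le2k^2\|\chi\psi\|+O(\hbar)\|\psi\|,\qquad \|\hbar^2\Delta_\Sigma(\chi\psi)\|\le3k^2\|\chi\psi\|+O(\hbar)\|\psi\|.\tag{22}$$

The same argument applies to $H_\pm$ and $\chi(x,\cdot)$, uniformly for $|x|\ge L$. With (2) and (19), it yields the first of the bounds

$$\|M\chi\|=\|\chi M\|\le3k^2,\qquad [M,\chi]=O(\hbar).\tag{23}$$

For the second, recall the Helffer–Sjöstrand formula [17]. It represents a $C_c^\infty$ function of $H_\pm$ as an integral of $(H_\pm-\zeta)^{-1}$ over a compact set of complex $\zeta$, with a weight vanishing to all orders on the real axis. On that set the commutator of the resolvent with $\chi$ is $O(\hbar)|\operatorname{Im}\zeta|^{-2}$, which proves the claim.

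### Removal of the jumps

For functions of class $H^2$ in each cell, put

$$\|v\|_{2,k}^2=k^4\|v\|^2+k^2\|\hbar\nabla v\|^2+\|\hbar^2\nabla^2v\|^2.$$

Apply the one dimensional trace inequality on normal segments of length $\hbar/k$. The strips belonging to parallel sections are disjoint, so

$$\Gamma_k(v)^2\le C(\hbar k)^{-1}\|v\|_{2,k}^2.\tag{24}$$

Let $s$ be the normal coordinate of $\Sigma$, and suppose that $v$ and $\hbar\partial_sv$ jump by $\beta,\alpha\in H^2(\Sigma)$. Fix $\xi\in C_c^\infty(-1,1)$ equal to one near the origin, and define the boundary layer

$$w=\sum_\Sigma\left(\beta+\frac{s}{\hbar}\,\alpha\right)\xi\!\left(\frac{ks}{\hbar}\right)\mathbf 1_{s>0}.$$

Each term has the prescribed jumps across its own section and none across the others. Thus $v-w\in H^2(\mathbb R^d)$. At most $d$ terms overlap at any point, so

$$\|w\|_{2,k}^2\le C\,\frac\hbar k\sum_\Sigma\left(\|(k^2-\hbar^2\Delta_\Sigma)\beta\|^2+k^{-2}\|(k^2-\hbar^2\Delta_\Sigma)\alpha\|^2\right).\tag{25}$$

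Take first $v=u$ and $k=1$, and call the layer $w_0$. Since $\hbar^2\Delta_\Sigma P=O(1)$, we have $\|w_0\|_{2,1}=O(\hbar^{1/2})A$. The function $\phi_0=u-w_0\in H^2(\mathbb R^d)$ therefore satisfies

$$\|(H_c-E)\phi_0\|=O(\hbar^{1/2})R.\tag{26}$$

In particular $\|\hbar^2\Delta\phi_0\|=O(1)R$. This gives the crude bounds

$$\|u\|_{2,1}=O(1)R,\qquad\Gamma_1(u)=O(\hbar^{-1/2})R.\tag{27}$$

Now take $v=\chi u$, with $\chi$ of scale $k$. If $\beta_0,\alpha_0$ are the jumps of $u$ and $\hbar\partial_su$, the new jumps are $\chi\beta_0$ and $\chi\alpha_0+\hbar(\partial_s\chi)\beta_0$. From (21), (22), (24) and (25),

$$\|w\|_{2,k}^2\le c\,\hbar k^2A^2,\qquad\Gamma_k(w)^2\le c\,kA^2.\tag{28}$$

It remains to estimate $\phi=\chi u-w\in H^2(\mathbb R^d)$. For small $\hbar$, there is a fixed cutoff $\chi_1$ of scale $k$ that equals one on the supports of $w$ and $\phi$. On these supports $|V-E|\le2k^2$. Write

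$$f=(H_c-E)\phi=\chi F+[H_c,\chi]u-(H_c-E)w.$$

The first two terms are $O(\hbar)R$, by (23) and (27). The third is at most $C\|w\|_{2,k}$, because $Mw=M\chi_1w$. Thus

$$\|f\|^2\le c\,\hbar k^2A^2+O(\hbar^2)R^2.\tag{29}$$

### Low and high modes

On a section, split $P'\chi u=P'\chi Pu+P'\chi(1-P)u$, and treat the normal derivative in the same way. The second term is $O(\hbar^{1/2})R$, by (20) and (27). So is the term in which the derivative falls on $\chi$. Hence (21) and (28) give

$$\sum_\Sigma\left(k^2\|P'\phi\|_\Sigma^2+\|P'\hbar\partial_s\phi\|_\Sigma^2\right)\le c\,kA^2+O(\hbar)R^2.\tag{30}$$

We can now dispose of the plug. In $x>L$, let $\psi=P'\phi$, with the projector of the entrance $\Sigma=\{x=L\}$. It solves

$$(-\hbar^2\partial_x^2+H_++M-E)\psi=P'f,$$

and $H_++M-E\ge\kappa^2$. Integration by parts gives

$$\kappa^2\|\psi\|^2\le\|f\|\|\psi\|+\hbar\|\psi\|_\Sigma\|\hbar\partial_x\psi\|_\Sigma.$$

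By (29) and (30), $\kappa^4\|\psi\|^2$ obeys a bound of the form (29). Moreover $M\phi=M\psi$, so

$$M\phi=M\chi_1\phi=\chi_1M\psi+[M,\chi_1]\phi,$$

which has norm at most $3k^2\|\psi\|+O(\hbar)R$. The region $x<-L$ is treated identically. Therefore $f_1=(H-E)\phi=f-M\phi$ also satisfies (29).

Finally, fix a section. Put $\phi_1=(1-P')\phi$, and let $K=(H_\Sigma-E)^{1/2}\ge\kappa$ on the range of $1-P'$. For all real $s$,

$$(-\hbar^2\partial_s^2+K^2)\phi_1=f_2,\qquad f_2=(1-P')\left[f_1+(V_\Sigma-V)\phi\right].$$

Multiplying by $e^{-K|s|/\hbar}$ and integrating over a half line, we find

$$(K\phi_1\pm\hbar\partial_s\phi_1)\big|_{s=0}=\hbar^{-1}\int_{\pm s>0}e^{-K|s|/\hbar}f_2(s)\,ds.$$

The Cauchy–Schwarz inequality then gives

$$\|K\phi_1\|_\Sigma^2+\|\hbar\partial_s\phi_1\|_\Sigma^2\le\frac1{\kappa\hbar}\int e^{-\kappa|s|/\hbar}\|f_2(s)\|^2\,ds.$$

On the support of $\phi$ we have $|V_\Sigma-V|=O(1)|s|$, and $s^2e^{-\kappa|s|/\hbar}=O(\hbar^2)$. For small $\hbar$, the weights $e^{-\kappa|s|/\hbar}$ of a family of parallel sections sum to at most $3$. Consequently

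$$\sum_\Sigma\left(\|K\phi_1\|_\Sigma^2+\|\hbar\partial_s\phi_1\|_\Sigma^2\right)\le\frac{C}{\kappa\hbar}\|f_1\|^2+O(\hbar)R^2\le c\,kA^2+O(\hbar)R^2.\tag{31}$$

Equations (30) and (31) control $k\phi$ and $\hbar\partial_s\phi$ on the sections. They also control the tangential derivatives, because

$$\|\hbar\nabla_\Sigma\phi\|_\Sigma^2=\langle\phi,(H_\Sigma-E)\phi\rangle_\Sigma+\langle\phi,(E-V)\phi\rangle_\Sigma\le\|K\phi_1\|_\Sigma^2+3k^2\|\phi\|_\Sigma^2.$$

Adding the layer (28) proves (17).

## VII. Dwell time in the cells

We use (17) with two cutoffs. The first equals one near $B$ and has the scale $k^2=g+\sup|V-E_0|$. Summing over the cubes $\mathcal C\subset B$, it gives

$$\sum_{\mathcal C}\int_{\partial\mathcal C}\left(|u|^2+|\hbar\nabla u|^2\right)\le C_\kappa A^2+O(\hbar)R^2.\tag{32}$$

Here and below, $C_\kappa$ may depend on $\kappa$ but not on $\ell$.

The second cutoff has scale $2\kappa$ and equals one near $B\cap\{|V-E_0|\le3\kappa^2\}$. Call a cube *slow* if $|V-E_0|<2\kappa^2$ at one of its points. For small $\ell$, we have $|V-E_0|\le3\kappa^2$ throughout every slow cube. The ratio $k/\kappa$ is now fixed, so

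$$\sum_{\rm slow}\int_{\partial\mathcal C}\left(\kappa^2|u|^2+|\hbar\nabla u|^2\right)\le C\kappa A^2+O(\hbar)R^2.\tag{33}$$

The plug vanishes in $B$. Multiplying the equation by $\bar u$, integrating by parts and using (32), we obtain for any union $B'$ of cubes

$$\|\hbar\nabla u\|_{B'}^2\le\sup_{B'}|E-V|\;\|u\|_{B'}^2+O(\hbar)R^2.\tag{34}$$

The passage from the faces to the interior uses the virial identity of Rellich and Morawetz [18]. In a cube with centre $q_c$, take a vector field $X=\sigma(q-q_c)+e$, with $\sigma$ a constant scalar and $e$ a constant vector. Put $Y=X\cdot\nabla u+\frac{d-2}{2}\sigma u$. Direct differentiation, followed by approximation in $H^2$, gives

$$\int_{\mathcal C}\left[2\sigma(E-V)-X\cdot\nabla V\right]|u|^2=2\operatorname{Re}\int_{\mathcal C}F\,\overline Y-\int_{\partial\mathcal C}j\cdot\nu,\tag{35}$$

where

$$j=X\left[|\hbar\nabla u|^2+(V-E)|u|^2\right]-2\hbar^2\operatorname{Re}\left(\overline Y\nabla u\right).$$

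We choose $X$ in each cube so that the bracket on the left of (35) is at least one.

In a cube that is not slow, $E-V$ has constant sign and modulus at least $\kappa^2$. Take $e=0$ and $\sigma=\kappa^{-2}\operatorname{sign}(E-V)$. Then $|X|\le C\ell\kappa^{-2}$, and the bracket is at least $2-C\ell\kappa^{-2}$, which exceeds one for small $\ell$. By (32) and (34),

$$\sum_{\rm not\ slow}\|u\|_{\mathcal C}^2\le\left[C_\kappa\ell+o(1)\right]R^2.\tag{36}$$

In the slow cubes it is the force that expels the particle, and here we use that $E_0$ is noncritical. By compactness, $|\nabla V|\ge1/C$ on all slow cubes once $\kappa$ is small. Take $\sigma=0$ and $e=-2\nabla V(q_c)/|\nabla V(q_c)|^2$. Then $|X|\le C$. For small $\ell$, the uniform continuity of $\nabla V$ on $B$ makes the bracket at least one. Since $|V-E|\le4\kappa^2$ in these cubes, (33) and (34) give

$$\sum_{\rm slow}\|u\|_{\mathcal C}^2\le C\kappa A^2+C\kappa\,\hbar^{-1}\|F\|\,\|u\|+o(1)R^2.\tag{37}$$

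There remains the exterior of $B$. For $|x|>L$ we have $H_\pm+M-E\ge\kappa^2$, and in the rest of the exterior $V-E\ge\kappa^2$. Integrating by parts with the function $\phi_0$ of (26), which has no jumps, we get

$$\kappa^2\|\phi_0\|_{\mathbb R^d\setminus B}^2\le\|(H_c-E)\phi_0\|\,\|\phi_0\|+\hbar\int_{\partial B}|\phi_0|\,|\hbar\partial_\nu\phi_0|.$$

The boundary integral is $O(1)R^2$, by (32) and by (24) applied to $w_0$. Since $\|w_0\|=O(\hbar^{1/2})A$, it follows that

$$\|u\|_{\mathbb R^d\setminus B}^2=o(1)R^2.\tag{38}$$

Adding (36), (37) and (38) yields

$$\|u\|^2\le C\kappa A^2+C\kappa\,\hbar^{-1}\|F\|\,\|u\|+\left[C_\kappa\ell+o(1)\right]R^2.$$

Given a small $\kappa\le\frac12$, choose first $\ell$ and then $\hbar_0$ so that the last bracket is at most $\kappa^2$. The last term is then at most $\frac14\|u\|^2+\kappa A^2+\kappa^2\hbar^{-2}\|F\|^2$. The middle term is at most $\frac14\|u\|^2+C^2\kappa^2\hbar^{-2}\|F\|^2$. Absorbing $\frac12\|u\|^2$ on the left proves (5), and with it the theorem.

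## VIII. Concluding remarks

The proposal of [4], that resonant scattering is the repeated traversal of a nonresonant system, holds exactly for every scatterer of Sec. II. The number of channels has the order of Bogomolny's dimension, and (16) shows that this order is necessary. The grid and the energy window do not depend on $\hbar$. The proof never follows an orbit beyond one small cube, which is why stable islands, marginal families and tangencies to the sections need no separate treatment.

The result has limits. The cells remain coupled through their uncut evanescent modes, so $U$ is not a direct sum over cells. We have not identified $U$ as a Fourier integral operator, although (15) provides the stability needed to justify orbit approximations. Under their dynamical hypothesis, the authors of [10] do obtain that structure, in strips of depth proportional to $\hbar\log(1/\hbar)$. Hard walls, nonparallel leads and discontinuous potentials, including the numerical example of [4], lie outside our assumptions.
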